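\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\Sym{{\mathfrak S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Which stabilizers carry equivariant obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every finite group and every representation sphere we determine which stabilizers can carry an obstruction to an equivariant map into that sphere. For the symmetric group $\Sym_n$ and the complement of the diagonal in $\R^n$, these are the subgroups whose orbit lengths are, for some integer $g$ and prime $p$, all of the form $gp^i$, with $n=gp^k$ or $n=2gp^k$. Every metrizable $\Sym_n$-space without such stabilizers maps equivariantly to the complement of the diagonal. It need not be free, compact, or finite-dimensional. This addresses a question of Avvakumov and Kudrya about non-free actions.

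The proof rests on a closed formula for the degrees of equivariant self-maps of a representation sphere on its fixed subspheres. The formula also completes the classification of the degrees of $\Sym_n$-equivariant self-maps of $\partial\Delta^{n-1}$, where an additional restriction appears if $n$ is a sum of two different powers of one prime.

As an application we find how many players must be allowed to share a point of a cake for an envy-free division to exist under all continuous preferences.
\end{abstract}

\maketitle

\section{Main result}

Many existence theorems in combinatorics and geometry are proved by showing that a space $X$ of candidate solutions has no $\Sym_n$-equivariant map to $\R^n\setminus D_n$, where $D_n$ is the line of vectors with equal coordinates. This works for highly connected $X$ when $n$ is a prime power. For other $n$, \"Ozaydin \cite{Oz} showed that the first obstruction vanishes on free spaces. Following the case of odd $n$ in \cite{AKa}, Avvakumov and Kudrya \cite{AKu} proved that all the obstructions vanish on every compact free space, unless $n$ is a prime power or twice a prime power.

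A configuration space stops being free as soon as two of its $n$ points, pieces or shares may coincide. Avvakumov and Kudrya asked when an equivariant map exists in that case \cite[Remark 1.7]{AKu}. We show that only an explicit list of coincidence patterns matters.

Call a positive integer \emph{special} if it equals $p^k$ or $2p^k$ for a prime $p$ and some $k\ge0$. The \emph{type} of a point of an $\Sym_n$-space is the partition of $n$ formed by the lengths of the orbits of its stabilizer on $\{1,\dots,n\}$. A partition of $n$ is \emph{exceptional} if there are a positive integer $g$ and a prime $p$ such that
\[
\text{every part has the form } gp^i,\ i\ge 0,\qquad\text{and}\qquad n/g\in\{p^k,\,2p^k\}\ \text{ for some }k\ge0 .
\]
For example, eight of the $5604$ partitions of $30$ are exceptional. With exponents denoting repetition, they are
\[
(30),\quad(15^2),\quad(10^3),\quad(6^5),\quad(15,5^3),\quad(5^6),\quad(15,3^5),\quad(3^{10}).
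\]
If $n$ is not special, then no partition whose parts have greatest common divisor $1$ is exceptional.

\begin{thm}\label{thm:main}
Let $n\ge2$.
\begin{enumerate}[label={(\alph*)}]
\item Every metrizable $\Sym_n$-space without points of exceptional type has an equivariant map to $\R^n\setminus D_n$.
\item A compact metrizable $\Sym_n$-space has an equivariant map to $\R^n\setminus D_n$ if and only if the closure of its set of points of exceptional type has one.
\item No partition can be removed from the list in (b). For every exceptional $\lambda$ there is a finite $\Sym_n$-CW pair $(X,A)$ such that all points of $X\setminus A$ have type $\lambda$, the subcomplex $A$ has an equivariant map to $\R^n\setminus D_n$, and $X$ has none.
\end{enumerate}
\end{thm}

For free actions, part (a) shows that compactness in \cite[Theorem 1.1]{AKu} can be replaced by metrizability. It applies, for instance, to the space of all measurable partitions of a segment into $n$ sets of equal measure.

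In applications, a coincidence pattern is usually allowed together with all finer patterns. The answer then takes a simpler form.

\begin{cor}\label{cor:family}
Let $\Lambda$ be a set of partitions of $n$ that is closed under splitting a part into two. Every metrizable $\Sym_n$-space with all types in $\Lambda$ maps equivariantly to $\R^n\setminus D_n$ if and only if $\Lambda$ contains no partition of $n$ into a special number of equal parts.
\end{cor}

Theorem \ref{thm:main} is an instance of a criterion for arbitrary finite groups. Let $G$ be a finite group, $V\ne0$ a finite-dimensional orthogonal representation of $G$, and $S$ its unit sphere. An equivariant map $f\colon S\to S$ preserves the fixed sphere $S^H$ of each subgroup $H$. Write $d_f(H)$ for its degree there. Degrees are taken in reduced homology, so they lie in $\{0,\pm1\}$ on a $0$-sphere, and $d_f(H)=1$ if $S^H$ is empty.

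The \emph{closure} $\overline H$ of $H$ is the subgroup of all elements of $G$ that fix $V^H$ pointwise. Thus $S^{\overline H}=S^H$. Given a prime $p$, start with $K=\overline H$ and repeat the following step as long as $p$ divides $|N_G(K)/K|$: choose a subgroup containing $K$ as a normal subgroup of index $p$, and replace $K$ by the closure of that subgroup. Denote the final subgroup by $H_p$. The next theorem holds for any choices made in this process.

\begin{thm}\label{thm:general}
The following conditions on a subgroup $H\subseteq G$ are equivalent.
\begin{enumerate}[label={(\alph*)}]
\item If a finite $G$-CW complex has an equivariant map to $S$, then so does every complex obtained from it by attaching finitely many cells $G/H\times D^k$, of any dimensions $k$.
\item There is an equivariant map $f\colon S\to S$ with $d_f(H)=0$.
\item For every prime $p$, the sphere $S^{H_p}$ is neither empty nor a pair of points lying in one $G$-orbit.
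\end{enumerate}
\end{thm}

We call such subgroups \emph{negligible}. To find them we describe all the functions $d_f$. An orbit $O\subset S$ is called \emph{rigid} if the stabilizer of a point of $O$ has a one-dimensional fixed subspace in $V$.

\begin{thm}\label{thm:formula}
A function $d$ on the subgroups of $G$ equals $d_f$ for some equivariant $f\colon S\to S$ if and only if
\begin{equation}\label{eq:formula}
d(H)=1-\sum_O m_O\,|O\cap S^H|\qquad\text{for all }H.
\end{equation}
Here $O$ runs over the $G$-orbits in $S$, the $m_O$ are integers of which finitely many are non-zero, and $m_O\in\{0,1\}$ for every rigid orbit $O$.
\end{thm}

The degrees of $\Sym_n$-equivariant self-maps of $\partial\Delta^{n-1}$ were determined in \cite[Theorem 1.4]{AKu} for odd $n$, with partial results for even $n$. The formula gives the full list.

\begin{thm}\label{thm:degrees}
Let $n\ge3$. An integer $d$ is the degree of an $\Sym_n$-equivariant self-map of $\partial\Delta^{n-1}$ if and only if the following hold for every prime $p$:
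\begin{enumerate}[label={(\alph*)}]
\item if $n=p^a$, then $d\equiv1\pmod p$;
\item if $n=2p^a$, then $d\equiv\pm1\pmod p$;
\item if $n=p^a+p^b$ with $0\le a<b$, then $d\equiv 0$ or $d\equiv\pm1\pmod p$.
\end{enumerate}
\end{thm}

So for $n=12$ the degree $0$ occurs, while the degrees $2,\dots,9$ do not.

Several ideas used below come from earlier work. Equivariant self-maps of degree zero go back to Conner and Floyd \cite{CF}. They were used against Borsuk--Ulam type statements in \cite{Ba,AKa,AKS,AKu}. That $d_f$ comes from the Burnside ring is due to Segal and tom Dieck \cite{Se,tD}, and the passage from $H$ to $H_p$ is modelled on Dress's description of the prime ideals of that ring \cite{Dr}. Changing a degree by inserting spheres along an orbit is the standard device of equivariant Hopf theorems, see \cite{Ru,Fe} and \cite[Lemma 3.1]{AKu}. In the absence of rigid orbits, Theorem \ref{thm:formula} is a statement of this classical kind. In \cite[Lemma 3.1]{AKu} the contribution of an orbit is expressed through the degrees of maps that are equivariant under its stabilizer. Theorem \ref{thm:formula} eliminates that recursion.

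The ``only if'' part of Corollary \ref{cor:family} needs a non-existence statement for free actions. Let $E_q$ be the join of $2q$ copies of $\Sym_q$. It is a finite, free, $(2q-2)$-connected $\Sym_q$-complex.

\begin{lem}\label{lem:dold}
If $q$ is special, then there is no $\Sym_q$-equivariant map $E_q\to\R^q\setminus D_q$.
\end{lem}

For prime powers this is well known. The remaining case is the first half of \cite[Question 1.6]{AKu}, and we include a short proof in the appendix.

\begin{rem}
For the test space $(\R^m)^n$ minus its diagonal, $m\ge2$, no fixed sphere is zero-dimensional. The proof of Theorem \ref{thm:main} then applies with the alternative $n/g=2p^k$ deleted from the definition of an exceptional partition.
\end{rem}

\begin{rem}
These results have two limitations. Theorem \ref{thm:main}(b) reduces the existence problem to the closure of the exceptional set, but does not decide it there. Also, we construct equivariant maps and do not show that they are induced by functions of the individual pieces. In particular, we do not settle whether $r(d+1)$ vertices always suffice in the topological Tverberg problem, as conjectured in \cite{BFZ}.
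\end{rem}

\section{Application to envy-free division}

Let $n$ players divide the cake $[0,1]$, and let up to $s$ of them have a stake in any one point. Formally, a \emph{division} is an $n$-tuple of non-negative functions $\varphi_1,\dots,\varphi_n\in L^1[0,1]$, called \emph{shares}. We require that each share has integral $1/n$ and that, almost everywhere, the shares add up to $1$ and at most $s$ of them are non-zero. The divisions form a metric space $X$, on which $\Sym_n$ acts by renumbering the shares.

The preferences are given by closed sets $P_{ij}\subset X$, consisting of the divisions in which player $i$ likes share $j$. We assume that $\bigcup_jP_{ij}=X$ for each $i$, and that $\sigma P_{ij}=P_{i\sigma(j)}$ for $\sigma\in\Sym_n$. A division is \emph{envy-free} if it lies in $\bigcap_iP_{i\pi(i)}$ for some permutation $\pi$.

\begin{thm}\label{thm:envy}
Let $q$ be the largest special divisor of $n$. If $s\ge n/q$, then for all preferences there is an envy-free division with fewer than $2q^2$ cuts. If $s<n/q$, then there are preferences, the same for all players, for which no measurable division is envy-free.
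\end{thm}

\begin{proof}
Let $s<n/q$. Equal shares are positive on a common set of positive measure, so all parts of the type of a division are at most $s$. The parts of an exceptional partition are multiples of a number $g$ with $n/g$ special, so they are at least $n/q$. Hence Theorem \ref{thm:main}(a) gives an equivariant map $F\colon X\to\R^n\setminus D_n$. Let each player like the shares at which the coordinate of $F$ is largest. In an envy-free division all the coordinates would be equal, so there is none.

Now let $g=n/q\le s$. To a point $\sum_{i=1}^{2q}t_i\sigma_i\in E_q$ assign the following division. Cut the cake into consecutive intervals of lengths $t_i$, and cut each interval into $q$ equal pieces. Arrange the $n$ shares in $q$ groups of $g$, and distribute the $a$-th piece of the $i$-th interval equally within the group $\sigma_i(a)$. This assignment extends to an equivariant map to $X$ from the compact space
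\begin{equation}\label{eq:Y}
Y=\Sym_n\times_{\Sym_g\wr\Sym_q}E_q,
\end{equation}
where the wreath product acts on $E_q$ through $\Sym_q$.

There is no equivariant map $Y\to\R^n\setminus D_n$. Indeed, such a map would send $E_q$ to vectors that are constant on the groups, contrary to Lemma \ref{lem:dold}.

We finish with Gale's argument \cite{Ga}. Pull the sets $P_{ij}$ back to $Y$, and suppose that no point of $Y$ is envy-free. By compactness this remains true when the sets are replaced by small open neighborhoods in an invariant metric. Choose partitions of unity $(f_{ij})_j$ subordinate to these neighborhoods, with $f_{i\sigma(j)}(\sigma y)=f_{ij}(y)$. The equivariant map with coordinates $\sum_if_{ij}$ meets $D_n$ at some point $y$. The matrix $(f_{ij}(y))$ is then doubly stochastic, so for some permutation $\pi$ all the entries $f_{i\pi(i)}(y)$ are positive. This is a contradiction.
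\end{proof}

\section{Proof of Theorems \ref{thm:formula} and \ref{thm:degrees}}

Call $K$ \emph{closed} if $K=\overline K$. A real vector space is not a finite union of proper subspaces. Hence a closed subgroup $K$ with $V^K\ne0$ is the stabilizer of a point of $S$, and of infinitely many points if $\dim V^K\ge2$. The only closed subgroup that can have $V^K=0$ is $G$.

For any subgroup $K$ put $\phi_K(H)=|(G/K)^H|$. This number vanishes unless $H$ is conjugate to a subgroup of $K$, and $\phi_K(K)=|N_G(K)/K|$. If $K$ is the stabilizer of $x\in V$, then $\phi_K(H)=|Gx\cap V^H|$.

\begin{proof}[Proof of the ``only if'' part of Theorem \ref{thm:formula}]
We use the following theorem \cite[Section 8.5]{tD}: the fixed point degrees of an equivariant self-map of the one-point compactification of $V$, as a function of the subgroup, form an integer combination of the functions $\phi_K$. Apply it to the suspension of $f$. Since $\phi_G=1$, we obtain
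\[
1-d_f=\sum_K a_K\phi_K,\qquad a_K\in\Z,
\]
where $K$ runs over representatives of the conjugacy classes of subgroups.

The left-hand side takes equal values at $H$ and $\overline H$, and so does $\phi_K$ for closed $K$. Therefore the part of the sum taken over non-closed $K$ has this property too. Suppose that some non-closed $K$ has $a_K\ne0$, and take one of largest order. That part of the sum equals $a_K\phi_K(K)\ne0$ at $K$, and it vanishes at $\overline K$. This is a contradiction, so only closed subgroups occur. If $V^G=0$, then $a_G=1-d_f(G)=0$. Thus each $K$ with $a_K\ne0$ is the stabilizer of a point $x\in S$.

If $\dim V^K\ge2$, put $m_{Gx}=a_K$. Let $\dim V^K=1$. A closed subgroup properly containing $K$ has no non-zero fixed vector, so evaluation at $K$ gives
\[
a_K\,|N_G(K)/K|=1-d_f(K)\in\{0,1,2\}.
\]
Since $|N_G(K)/K|=|Gx\cap\{x,-x\}|$, there are two cases. If $-x\in Gx$, then $a_K\in\{0,1\}$, and we put $m_{Gx}=a_K$. Otherwise $a_K\in\{0,1,2\}$, and we write $a_K=m_{Gx}+m_{G(-x)}$ with both summands in $\{0,1\}$. This gives \eqref{eq:formula}.
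\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem \ref{thm:formula}]
Consider the finitely many points whose orbits have $m_O\ne0$. Choose $0<r<\pi/4$ such that the closed spherical caps of radius $2r$ around these points are disjoint. Let $c\colon S\to S$ collapse each concentric cap of radius $r$ to its center, stretch the remaining annulus radially over the cap of radius $2r$, and be the identity elsewhere. This map is equivariantly homotopic to the identity.

Take a point $x$ in one of these orbits $O$. Let $K$ be its stabilizer, $T=x^\perp$, and $D$ the cap of radius $r$ around $x$. Define a $K$-equivariant map $b\colon(D,\partial D)\to(S,x)$ by $b(x)=-x$ and
\[
b(\exp_x(tv))=\exp_x\big(\pi(1-t/r)v\big),\qquad v\in T,\ |v|=1,\ 0<t\le r.
\]
For $H\subseteq K$ with $\dim S^H\ge1$, it maps $D^H/\partial D^H$ onto $S^H$ with degree $-1$.

If $O$ is rigid, then $m_O=1$ and we put $b_O=b$. Otherwise $T=\R\oplus T'$ with $K$ acting trivially on $\R$. Then $D/\partial D$ is the smash product of a circle with the one-point compactification of $T'$. Precompose $b$ with the smash product of a based circle map of degree $m_O$ and the identity, and call the result $b_O$. In both cases $b_O$ is $K$-equivariant and has degree $-m_O$ for all $H$ as above.

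Define $f$ to be $gb_Og^{-1}$ on $gD$, for all $g\in G$ and all our orbits, and to be $c$ elsewhere. This map is well defined, continuous and equivariant. As the caps are disjoint and are permuted by $G$, a cap meets $S^H$ only if its center lies in $S^H$.

If $\dim S^H\ge1$, the degrees of the inserted maps add to the degree of $c$, which gives \eqref{eq:formula}. If $S^H$ consists of two points, then their orbits are rigid. The map $f$ sends such a point to its antipode if $m_O=1$ for its orbit, and fixes it otherwise. The degree is $1$ minus the number of points moved, which is again \eqref{eq:formula}. For empty $S^H$ both sides equal $1$.
\end{proof}

For $G=\Sym_n$ we take $V=W_n=\{x\in\R^n:\sum x_i=0\}$. The sphere $S$ is equivariantly homeomorphic to $\partial\Delta^{n-1}$, and it is an equivariant retract of $\R^n\setminus D_n$. The closure of $H$ is the Young subgroup of all permutations preserving each $H$-orbit in $\{1,\dots,n\}$. If there are $\ell$ such orbits, then $\dim W_n^H=\ell-1$.

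\begin{proof}[Proof of Theorem \ref{thm:degrees}]
There is one rigid orbit for each $k=1,\dots,n-1$, formed by the $\binom nk$ barycenters of the faces with $k$ vertices. The sizes of the other orbits are the multinomial coefficients with at least three parts. Let $\gamma$ be the greatest common divisor of the latter. By Theorem \ref{thm:formula} for the trivial subgroup, $d$ is a degree if and only if
\begin{equation}\label{eq:congr}
d\equiv1-\sum_{k=1}^{n-1}\varepsilon_k\binom nk\pmod\gamma\qquad\text{for some }\varepsilon_k\in\{0,1\}.
\end{equation}

Let $s_p$ denote the sum of the digits in base $p$. By Legendre's formula, the exponent of $p$ in $\binom{n}{\lambda_1,\dots,\lambda_\ell}$ is $\big(\sum_is_p(\lambda_i)-s_p(n)\big)/(p-1)$. If $s_p(n)\ge3$, writing $n$ as a sum of $s_p(n)$ powers of $p$ shows that $p\nmid\gamma$.

If $s_p(n)\le2$, the exponent is positive whenever $\ell\ge3$. Since $n\ge3$, one of the powers of $p$ in the expansion of $n$ exceeds $1$. Splitting it into $p$ equal parts gives exponent $1$, and gives at least three parts unless $p=2$ and $n$ is a power of $2$. In that last case the least exponent is $2$, attained at $(n/2,n/4,n/4)$. Hence $\gamma$ is the product of numbers $\gamma_p$ over the primes with $s_p(n)\le2$, where $\gamma_2=4$ if $n$ is a power of $2$, and $\gamma_p=p$ in all other cases.

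Let $I_p$ be the set of $k\in\{1,\dots,n-1\}$ with $\gamma_p\nmid\binom nk$. The theorems of Lucas and Kummer give the following table. Its last column lists the values of the right-hand side of \eqref{eq:congr} modulo $\gamma_p$.
\[
\begin{array}{l|c|c|c}
 & I_p & \binom nk\bmod\gamma_p,\ k\in I_p & \text{residues}\\ \hline
n=p^a,\ p\text{ odd} & \emptyset & & 1\\
n=2^a,\ p=2 & \{n/2\} & 2 & \pm1\\
n=2p^a,\ p\text{ odd} & \{n/2\} & 2 & \pm1\\
n=p^a+p^b,\ a<b & \{p^a,p^b\} & 1 & 0,\pm1
\end{array}
\]
For $k\in I_p$ both $k$ and $n-k$ are powers of $p$, and at least one of them exceeds $1$. So the sets $I_p$ are pairwise disjoint, and the residues for different primes can be chosen independently. The condition $d\equiv\pm1\pmod4$ says that $d$ is odd. Thus \eqref{eq:congr} is equivalent to the conditions of the theorem.
\end{proof}

\section{Proof of Theorems \ref{thm:general} and \ref{thm:main}}

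\begin{proof}[Proof of Theorem \ref{thm:general}]
\emph{(b) implies (a).} If $d_f(H)=0$, then $S^H$ is non-empty and the restriction $f\colon S^H\to S^H$ is homotopic to a constant. An equivariant map $u$ sends the attaching sphere of a cell $G/H\times D^k$ into $S^H$. Therefore $f\circ u$ extends over the cell. Repeat this for each cell.

\emph{(a) implies (b).} Attach a cell $G/H\times D^k$ to $S$, with $k=\dim V^H$, along a homeomorphism $\partial D^k\to S^H$. By (a), the resulting complex maps equivariantly to $S$. In particular $S^H\ne\emptyset$, and the restriction $f$ of this map to $S$ has $d_f(H)=0$.

\emph{(b) is equivalent to (c).} Let $M(H)\subset\Z$ be the set of all the values $d_f(H)$. It is closed under multiplication, since maps can be composed. By Theorem \ref{thm:formula}:
\begin{itemize}
\item if $S^H=\emptyset$, then $M(H)=\{1\}$;
\item if $S^H=\{x,-x\}$, then $M(H)=\{\pm1\}$ when $-x\in Gx$, and $M(H)=\{0,\pm1\}$ otherwise;
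\item if $\dim S^H\ge1$, then $M(H)$ is a non-empty union of residue classes modulo $w=|N_G(\overline H)/\overline H|$.
\end{itemize}
For the last item, change in \eqref{eq:formula} the coefficient of an orbit with stabilizer $\overline H$.

It follows that $0\in M(H)$ if and only if $M(H)$ contains a multiple of every prime. This is clear in the first two cases. In the third case, a product of suitable powers of such multiples is divisible by $w$.

Fix a prime $p$. If $K$ is normal of index $p$ in $K'$, then $K'/K$ acts on $O\cap S^K$ with fixed set $O\cap S^{K'}$. So \eqref{eq:formula} gives $d_f(K)\equiv d_f(K')\pmod p$. Passing to the closure does not change $d_f$, and hence
\[
d_f(H)\equiv d_f(H_p)\pmod p\qquad\text{for all }f.
\]
The subgroup $H_p$ is closed and $|N_G(H_p)/H_p|$ is prime to $p$. By the three items above, $M(H_p)$ contains a multiple of $p$ exactly when $S^{H_p}$ is neither empty nor a pair of points in one orbit. This proves the equivalence.
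\end{proof}

Each extension step changes the map that has already been constructed, so the argument just given does not directly apply to complexes of infinite dimension. We get around this by showing that the changes stabilize up to homotopy.

\begin{lem}\label{lem:cw}
Let $(Y,B)$ be a $G$-CW pair in which all points outside $B$ have negligible stabilizers.
\begin{enumerate}[label={(\alph*)}]
\item If $Y$ is finite-dimensional and $B$ maps equivariantly to $S$, then so does $Y$.
\item If $B$ is empty, then $Y$ maps equivariantly to $S$, whatever its dimension.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a map as in Theorem \ref{thm:general}(b) for every negligible subgroup, and let $f$ be the composition of all these maps. Then $d_f(H)=0$ for all negligible $H$ at once. Consequently, one composition with $f$ allows a map to be extended over any number of cells of a single dimension with negligible stabilizers. This proves (a).

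For (b), take by (a) equivariant maps $u_k\colon Y^k\to S$ on the skeleta. The cells of $Y^k\times[0,1]$ outside its two ends have negligible stabilizers and dimensions $1,\dots,k+1$. Therefore any two equivariant maps $Y^k\to S$ become equivariantly homotopic after composition with the iterate $f^{k+1}$. Put $v_k=f^{k+1}\circ u_k$. Then
\[
v_{k+1}|_{Y^k}=f^{k+1}\circ\big(f\circ u_{k+1}|_{Y^k}\big)\simeq f^{k+1}\circ u_k=v_k .
\]
By the homotopy extension property we can deform $v_1,v_2,\dots$ in turn so that each extends the preceding one. Their union is the required map.
\end{proof}

To pass from complexes to metric spaces we use a nerve. A subgroup of a negligible subgroup need not be negligible, so the nerve has to be chosen without new stabilizers.

\begin{lem}\label{lem:metric}
Let $X$ be a metrizable $G$-space and $A\subset X$ a closed invariant set such that all points outside $A$ have negligible stabilizers. Suppose either that $A$ is empty, or that $X$ is compact and $A$ maps equivariantly to $S$. Then $X$ maps equivariantly to $S$.
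\end{lem}

\begin{proof}
Choose an invariant metric $\delta$ and a number $\varepsilon>0$. Let $U_x$ be the open ball around $x$ of radius
\[
\rho(x)=\min\Big(\{\varepsilon\}\cup\big\{\tfrac14\delta(x,gx):g\notin G_x\big\}\Big).
\]
Suppose that $U_x$ meets $U_y$ and $\rho(y)\le\rho(x)$. For $g\in G_y$ we have $\delta(x,gx)\le2\delta(x,y)<4\rho(x)$, so $G_y\subseteq G_x$. Also, the balls around distinct points of one orbit are disjoint.

Take a locally finite partition of unity on the metrizable space $X/G$, subordinate to the images of the balls. Pull it back to $X$, and split each function among the disjoint balls of the corresponding orbit. This gives an equivariant map from $X$ to the nerve $Y$ of the balls that are used. If $X$ is compact, we may take $Y$ finite. We identify the vertices of $Y$ with the centers of the balls.

The vertices of a simplex of $Y$ lie in different orbits, and their stabilizers form a chain. Thus $Y$ is a $G$-CW complex, and the stabilizer of an interior point of a simplex equals the stabilizer of one of its vertices. If $A$ is empty, Lemma \ref{lem:cw}(b) finishes the proof.

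In the other case, use the Tietze theorem and averaging to extend the given map $A\to S$ to an equivariant map $u\colon X\to V$. Choose $\varepsilon$ so small that $|u(x)-u(y)|<1/2$ whenever $\delta(x,y)<2\varepsilon$. Let $B\subset Y$ consist of the simplices that have a vertex in $A$, together with their faces. On such a simplex, the linear interpolation of the values of $u$ at the vertices stays within $1/2$ of a unit vector. Normalizing it gives an equivariant map $B\to S$. All points outside $B$ have negligible stabilizers, so Lemma \ref{lem:cw}(a) applies.
\end{proof}

It remains to make the criterion explicit for the symmetric group.

\begin{lem}\label{lem:young}
For $G=\Sym_n$ and $V=W_n$, a subgroup $H$ is negligible if and only if the partition $\lambda$ formed by its orbit lengths is not exceptional.
\end{lem}

\begin{proof}
If $K$ is a Young subgroup, then $N_G(K)/K$ is the group of all size-preserving permutations of its blocks. Its order is divisible by $p$ exactly when some $p$ blocks have equal size. Adjoining an element that permutes these blocks cyclically, and then taking the closure, merges them into one block. So we may take for $H_p$ a Young subgroup whose partition $\mu$ arises from $\lambda$ by merging $p$ equal parts for as long as this is possible. Condition (c) of Theorem \ref{thm:general} fails at $p$ exactly when $\mu=(n)$ or $\mu=(n/2,n/2)$.

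Suppose that it fails. Undoing the mergers, we see that either all parts of $\lambda$ have the form $n/p^i$, or all have the form $n/(2p^i)$. Then $\lambda$ is exceptional, with $g$ equal to its smallest part.

Conversely, let $\lambda$ be exceptional with parameters $g$ and $p$. The parts of $\mu$, divided by $g$, are powers of $p$, and each occurs fewer than $p$ times. They therefore form the base $p$ expansion of $n/g$, which consists of one power of $p$ or of two equal ones.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (a) and (b) follow from Lemmas \ref{lem:metric} and \ref{lem:young}. For (c), let $H$ be a Young subgroup with block sizes $\lambda$. It is not negligible, so condition (a) of Theorem \ref{thm:general} fails for it, which is the assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:family}]
An exceptional partition with parameter $g$ can be split into $n/g$ parts equal to $g$, and $n/g$ is special. So the ``if'' part follows from Theorem \ref{thm:main}(a).

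Conversely, suppose that $\Lambda$ contains the partition into $q$ parts equal to $g$, with $q$ special. All points of the space \eqref{eq:Y} have this type. An equivariant map from that space to $\R^n\setminus D_n$ would restrict to an $\Sym_q$-equivariant map $E_q\to\R^q\setminus D_q$, contradicting Lemma \ref{lem:dold}.
\end{proof}

\section{Appendix: Proof of Lemma \ref{lem:dold}}

For $q=1$ the target is empty. If $q>1$ is a prime power, then no $(q-2)$-connected $\Sym_q$-space maps equivariantly to $\R^q\setminus D_q$; see \cite[Theorem 1.5]{AKu} and \cite{Oz}. So let $q=2m$, where $m=p^k$, the prime $p$ is odd, and $k\ge1$.

Let $P=(\Z/p)^k$ and let $\tau$ have order $2$. Embed $P\times\langle\tau\rangle$ in $\Sym_q$ by its regular action. As a representation of $P$ we have $W_q=\R\oplus U\oplus U$, where $U$ is the reduced regular representation. It is a sum of $(m-1)/2$ non-trivial complex characters. Its Euler class $e(U)\in H^{m-1}(P;\F_p)$ is therefore a product of non-zero linear forms in the polynomial subring of $H^*(P;\F_p)$, and is not nilpotent.

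Put $B=E_q/P$. In degrees up to $2q-2$ we have $H^*(B;\F_p)=H^*(P;\F_p)$. The involution $\tau$ acts trivially on these groups, because it commutes with $P$. The vector bundle $\xi=E_q\times_PW_q$ over $B$ is oriented. The involution acts on $\xi$ and reverses its orientation, since the $(-1)$-eigenspace of $\tau$ in $W_q$ has odd dimension $m$.

An equivariant map $E_q\to\R^q\setminus D_q$ would give a nowhere zero section of $\xi$ commuting with $\tau$. Let $\eta$ be its orthogonal complement, an oriented bundle of rank $2m-2$. Then $\tau^*\eta$ is $\eta$ with the opposite orientation. With coefficients in $\F_p$ we get $e(\eta)=\tau^*e(\eta)=-e(\eta)$, so $e(\eta)=0$.

On the other hand, the square of the Euler class is the top Pontryagin class, and Pontryagin classes are unchanged by adding a trivial bundle. Hence
\[
e(\eta)^2=p_{m-1}(\eta)=p_{m-1}(\xi)=p_{m-1}(U\oplus U)=e(U)^4 .
\]
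This class has degree $2q-4$ and is non-zero, a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{AKa} S.~Avvakumov and R.~Karasev, Envy-free division using mapping degree, \emph{Mathematika} 67 (2021), 36--53.

\bibitem{AKS} S.~Avvakumov, R.~Karasev, and A.~Skopenkov, Stronger counterexamples to the topological Tverberg conjecture, \emph{Combinatorica} 43 (2023).

\bibitem{AKu} S.~Avvakumov and S.~Kudrya, Vanishing of all equivariant obstructions and the mapping degree, \emph{Discrete Comput. Geom.} 66 (2021).

\bibitem{Ba} T.~Bartsch, On the existence of Borsuk--Ulam theorems, \emph{Topology} 31 (1992), 533--543.

\bibitem{BFZ} P.~V.~M.~Blagojevi\'c, F.~Frick, and G.~M.~Ziegler, Barycenters of polytope skeleta and counterexamples to the topological Tverberg conjecture, via constraints, \emph{J. Eur. Math. Soc.} 21 (2019), 2107--2116.

\bibitem{CF} P.~E.~Conner and E.~E.~Floyd, On the construction of periodic maps without fixed points, \emph{Proc. Amer. Math. Soc.} 10 (1959), 354--360.

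\bibitem{tD} T.~tom Dieck, \emph{Transformation Groups and Representation Theory}, Lecture Notes in Math. 766, Springer, 1979.

\bibitem{Dr} A.~Dress, A characterisation of solvable groups, \emph{Math. Z.} 110 (1969), 213--217.

\bibitem{Fe} D.~L.~Ferrario, On the equivariant Hopf theorem, \emph{Topology} 42 (2003), 447--465.

\bibitem{Ga} D.~Gale, Equilibrium in a discrete exchange economy with money, \emph{Internat. J. Game Theory} 13 (1984), 61--64.

\bibitem{Oz} M.~\"Ozaydin, Equivariant maps for the symmetric group, preprint, University of Wisconsin--Madison, 1987.

\bibitem{Ru} R.~L.~Rubinsztein, On the equivariant homotopy of spheres, \emph{Dissertationes Math.} 134 (1976).

\bibitem{Se} G.~B.~Segal, Equivariant stable homotopy theory, in \emph{Actes du Congr\`es International des Math\'ematiciens (Nice, 1970)}, Tome 2, 59--63.

\end{thebibliography}

\end{document}
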